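\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{SURFACE TENSION AND WULFF SHAPE\\ IN THE FALICOV--KIMBALL MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda\subset\Z^d$ be the set of sites left empty by the classical particles of the Falicov--Kimball model. We minimize the energy of the electrons over all sets of a given large cardinality, at fixed filling. We prove that the minimum has a second term determined by a surface tension, and that the minimizing sets converge to the corresponding Wulff shape. The condition on the repulsion is optimal up to a constant factor and admits arbitrarily weak repulsion at low filling. In the dilute limit the Wulff shape becomes a ball.
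\end{abstract}

\noindent\emph{Keywords:} Falicov--Kimball model; Sums of eigenvalues; Wulff construction.

\section{Introduction and main results}

\subsection{Introduction}

Let $\Lambda$ be a finite subset of $\Z^d$, $d\geq2$, and let $0<U\leq\infty$. On $\ell^2(\Z^d)$ we consider the operator
$$
H_\Lambda=h+V,\qquad (hf)(x)=\sum_{|y-x|=1}\big(f(x)-f(y)\big),\qquad V=U1_{\Lambda^c}.
$$
For $U=\infty$ this means the compression of $h$ to $\ell^2(\Lambda)$, and functions of $H_\Lambda$ are extended by zero. The ground state energy of $N$ spinless electrons is
$$
E(\Lambda,N)=\inf\Big\{\sum_{i=1}^N\langle f_i,H_\Lambda f_i\rangle:\ f_1,\dots,f_N\text{ orthonormal}\Big\}.
$$
In the model of L. Falicov and J. Kimball \cite{FK} the sites of $\Lambda^c$ are occupied by classical particles, which repel the electrons. At zero temperature these particles arrange themselves so as to minimize $E(\Lambda,N)$ for given $N$ and $M=|\Lambda|$.

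The symbol of $h$ is $\varepsilon(k)=2\sum_i(1-\cos k_i)$. All momentum integrals are taken over $[-\pi,\pi]^d$ with the normalized Lebesgue measure. For a filling $0<n<1$ the Fermi level $\mu\in(0,4d)$ and the bulk energy $e(n)$ are given by
$$
n=\int_{\varepsilon(k)<\mu}dk,\qquad e(n)=\int_{\varepsilon(k)<\mu}\varepsilon(k)\,dk .
$$

T. Kennedy and E. Lieb \cite{KL} proved that the classical particles form a chessboard when both species have density $1/2$. Away from half filling, J. Freericks and L. Falicov \cite{FF} conjectured that the two species segregate. This was shown by P. Lemberger \cite{Lem} for $d=1$ and by J. Freericks, E. Lieb and D. Ueltschi \cite{FLU} in all dimensions. In the form given in \cite{Uel,GU}, their theorem states that
\begin{equation}\label{eq:flu}
\big(a(n)-\beta(U)\big)\,|\partial\Lambda|\ \leq\ E(\Lambda,N)-e(n)|\Lambda|\ \leq\ C\,|\partial\Lambda|,\qquad n=N/|\Lambda| .
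\end{equation}
Here $|\partial\Lambda|$ is the number of bonds between $\Lambda$ and $\Lambda^c$, the number $a(n)>0$ is the best constant for $U=\infty$, and $\beta(U)\sim8d^2/U$ for large $U$. P. Goldbaum \cite{Gol} gave an explicit lower bound for $d=2$ and $n=1/2$. Ueltschi \cite{Uel} showed that $a(n)$ is of order $n^{1+2/d}$ for small $n$, and asked whether $a$ is continuous. In particular, at low filling \eqref{eq:flu} gives segregation only if $U\gtrsim n^{-1-2/d}$.

The bounds \eqref{eq:flu} show that the second term of the minimal energy is of order $M^{1-1/d}$. They do not show that this term has an asymptotic coefficient, and they leave the shape of the optimal sets open. For classical spin systems and short range pair potentials such questions are answered by the Wulff construction, see \cite{BIV,AFS,BC}. Here, however, the interaction between the classical particles is mediated by a gapless Fermi sea. It has infinite range and involves arbitrarily many bodies. For the analogous problem for the Dirichlet Laplacian on convex subsets of $\R^d$ we refer to \cite{Lar,FL}.

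In this article we carry out the Wulff construction for the ground states of the Falicov--Kimball model, with no restriction on the competing sets.

\subsection{Main results}

We identify $\Lambda$ with $[\Lambda]=\Lambda+[-\frac12,\frac12)^d\subset\R^d$. The Wulff shape of a norm $\sigma$ on $\R^d$ is
$$
W=\{x:\ x\cdot\nu\leq\sigma(\nu)\text{ for all }\nu\in\R^d\},
$$
and $W_1$ denotes its dilate of unit volume. We put $U_0(n)=n^{2/d}(1-n)^{-1-2/d}$.

\begin{theorem}\label{thm:wulff}
There is a constant $C_0$, depending only on $d$, such that for $0<n<1$ and $C_0U_0(n)\leq U\leq\infty$ there is a norm $\sigma=\sigma_{n,U}$ with the following property. If $M_j\to\infty$ and $N_j/M_j\to n$, then
\begin{equation}\label{eq:main}
\inf_{|\Lambda|=M_j}E(\Lambda,N_j)=e(N_j/M_j)\,M_j+d\,|W|^{1/d}M_j^{1-1/d}+o\big(M_j^{1-1/d}\big).
\end{equation}
If the sets $\Lambda_j$ attain the infimum up to $o(M_j^{1-1/d})$, then, after suitable translations,
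$$
\big|M_j^{-1/d}[\Lambda_j]\sd W_1\big|\to0 .
$$
\end{theorem}

The next result improves \eqref{eq:flu} and shows that the condition on $U$ is sharp up to the value of $C_0$. Since $U_0(n)\to0$ as $n\to0$, it gives segregation for every $U>0$ at sufficiently low filling. It also answers the question from \cite{Uel}.

\begin{theorem}\label{thm:seg}
There are constants $c,c_0>0$, depending only on $d$, such that the following holds.
\begin{itemize}
\item[(i)] If $n=N/|\Lambda|\in(0,1)$ and $U\geq C_0U_0(n)$, then
$$
E(\Lambda,N)-e(n)|\Lambda|\geq c\min(n,1-n)^{1+2/d}\,|\partial\Lambda| .
$$
\item[(ii)] If $U\leq c_0U_0(n)$, then already the first term in \eqref{eq:main} fails:
$$
\limsup_{j\to\infty}M_j^{-1}\inf_{|\Lambda|=M_j}E(\Lambda,N_j)<e(n).
$$
\item[(iii)] The function $a(n)$, defined for rational $n$, extends continuously to $(0,1)$.
\end{itemize}
\end{theorem}

At low filling the anisotropy of the lattice disappears.

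\begin{theorem}\label{thm:ball}
There is a constant $0<s_d<\infty$ such that $n^{-1-1/d}\sigma_{n,U}(\nu)\to s_d$ as $n\to0$ and $Un^{-2/d}\to\infty$, uniformly in $|\nu|=1$. In particular, for every fixed $U>0$ the shape $W_1$ converges to a ball as $n\to0$.
\end{theorem}

The surface tension is obtained from a variational problem in which the interface may be rough on the microscopic scale. We do not compute $\sigma$ or $s_d$ explicitly.

\subsection{Strategy of the proof}

The proof of Theorem \ref{thm:wulff} has three ingredients: a lower bound on the energy in excess of the bulk term, an approximation of this excess by sums of local terms, and the large scale analysis of such sums.

We work at fixed chemical potential. For $0<\lambda<\min(4d,U)$ let
$$
p(\lambda)=\int(\varepsilon(k)-\lambda)_-\,dk,\qquad F^U_\lambda(\Lambda)=p(\lambda)|\Lambda|-\tr(H_\Lambda-\lambda)_- ,
$$
where $t_\pm=\max(\pm t,0)$. We abbreviate $F_\lambda=F_\lambda^U$ and $F=F_\mu$, and we put
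$$
\kappa=\sqrt\mu,\qquad\rho=\min(n,1-n),\qquad G(\Lambda)=\rho\,\big\langle1_\Lambda,\min(h,\rho^{2/d})1_\Lambda\big\rangle .
$$
Note that $n$ is comparable to $\kappa^d$ and that $\langle1_\Lambda,h1_\Lambda\rangle=|\partial\Lambda|$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.

\begin{proposition}\label{pro:lower}
If $C_0$ is large enough and $U\geq C_0U_0(n)$, then $U\geq4\mu$ and, for all finite $\Lambda$,
$$
F(\Lambda)\geq c\,G(\Lambda)\geq c'\rho^{1+2/d}|\partial\Lambda| .
$$
\end{proposition}

Next, partition $\Z^d$ into cubes of side $\lceil1/\kappa\rceil$. Let $b(\Lambda)\leq2|\partial\Lambda|$ be the number of cubes containing an endpoint of a boundary bond. Let $\omega$ be the random walk with generator $-h$ started at $0$, and $\omega_t^*=\sup_{s\leq t}|\omega(s)|$.

\begin{proposition}\label{pro:loc}
For every $\eta>0$ there are $R_0>0$ and finitely many real numbers $c_1,c_2,\dots$, depending only on $\eta$ and $d$, with the following property. For $0<\mu<\min(4d,U)$ and $R\geq R_0/\kappa$ put
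$$
\varphi(\Lambda)=\mu\sum_ic_i\,\mathbb E\Big[e^{-iV(0)/\mu}-e^{-\int_0^{i/\mu}V(\omega(s))\,ds};\ \omega(i/\mu)=0,\ \omega^*_{i/\mu}\leq R\Big],
$$
where $i$ runs over the indices $1,2,\dots$, and let $\Phi(\Lambda)=\sum_{x\in\Z^d}\varphi(\Lambda-x)$. Then, for all finite $\Lambda$,
$$
|F(\Lambda)-\Phi(\Lambda)|\leq\eta\,\mu\,b(\Lambda).
$$
\end{proposition}

We call the closed ball of radius $R$ around $x$ the \emph{window} of $x$. The term $\varphi(\Lambda-x)$ depends only on the values of $1_\Lambda$ in this window, and it vanishes if they are all equal. Moreover, $\varphi$ is continuous in $\mu$ for fixed $R$. Since $\eta$ is arbitrary, we get
\begin{equation}\label{eq:equi}
\sup_{\Lambda\neq\emptyset}\frac{|F(\Lambda)|}{|\partial\Lambda|}<\infty,\qquad\lim_{\lambda\to\mu}\ \sup_{\Lambda\neq\emptyset}\frac{|F_\lambda(\Lambda)-F(\Lambda)|}{|\partial\Lambda|}=0 .
\end{equation}

For a set $S\subset\R^d$ of finite measure and finite perimeter let $\Per_\sigma(S)=\int_{\partial^*S}\sigma(\nu_S)\,d\mathcal H^{d-1}$, where $\nu_S$ is the outer normal. Given $L_j\to\infty$, we write $\Lambda_j\to S$ if $|L_j^{-1}[\Lambda_j]\sd S|\to0$.

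\begin{proposition}\label{pro:gamma}
Let $U\geq C_0U_0(n)$. There is a norm $\sigma$ such that for all such $S$ and $L_j$
$$
\liminf_{j\to\infty}L_j^{1-d}F(\Lambda_j)\geq\Per_\sigma(S)\quad\text{whenever }\Lambda_j\to S,
$$
and $L_j^{1-d}F(\Lambda_j)\to\Per_\sigma(S)$ for some sequence $\Lambda_j\to S$.
\end{proposition}

For Theorem \ref{thm:ball} we need to know that, at low filling, a configuration can be rotated and rescaled at almost no cost.

\begin{proposition}\label{pro:rot}
For every $\delta>0$ there are $\mu_0,C_\delta>0$ with the following property. Let $0<\mu,\mu'\leq\mu_0$, $U\geq\mu/\mu_0$ and $O\in SO(d)$, and put $\kappa'=\sqrt{\mu'}$. Then for every finite $\Lambda$ there is a finite $\Lambda'$ with
$$
\frac{F^\infty_{\mu'}(\Lambda')}{\mu'}\leq(1+\delta)\frac{F_\mu^U(\Lambda)}{\mu},\qquad\big|\kappa'[\Lambda']\sd\kappa O[\Lambda]\big|\leq C_\delta\frac{F^U_\mu(\Lambda)}\mu .
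$$
\end{proposition}

We now deduce the theorems. The following lemma takes us back to a fixed number of electrons.

\begin{lemma}\label{lem:ens}
Let $\mu<U$, $|\Lambda_j|=M_j$ and $N_j/M_j\to n$. Then
$$
E(\Lambda_j,N_j)-e(N_j/M_j)M_j\geq F(\Lambda_j)+o(|\partial\Lambda_j|),
$$
with equality if $|\partial\Lambda_j|=o(M_j)$.
\end{lemma}

\begin{proof}
By the variational principle,
\begin{equation}\label{eq:dual}
E(\Lambda,N)\geq\lambda N-p(\lambda)|\Lambda|+F_\lambda(\Lambda),
\end{equation}
with equality if $\lambda$ is the $N$-th eigenvalue of $H_\Lambda$. Moreover, $e(n)=\max_\lambda(\lambda n-p(\lambda))$, and the maximum is attained at the Fermi level. We take for $\lambda$ the Fermi level of $N_j/M_j$ and obtain the inequality from \eqref{eq:equi}.

If $|\partial\Lambda_j|=o(M_j)$, the convex functions $M_j^{-1}\tr(H_{\Lambda_j}-\lambda)_-$ converge to $p(\lambda)$ near $\mu$, again by \eqref{eq:equi}. Hence the normalized counting functions converge to the strictly increasing function $p'$, and the $N_j$-th eigenvalue tends to $\mu$. Inserting this eigenvalue into \eqref{eq:dual} gives the opposite inequality.
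\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wulff}]
Here constants may depend on $n$ and $U$. We drop the index $j$ and put $L=M^{1/d}$ and $w_0=d|W|^{1/d}$. The Wulff inequality \cite{FM} states that $\Per_\sigma(S)\geq w_0|S|^{1-1/d}$, with equality exactly for the translates of the dilates of $W$. By Lemma \ref{lem:ens} and Proposition \ref{pro:lower} it suffices to prove the theorem with $F(\Lambda)$ in place of $E(\Lambda,N)-e(N/M)M$.

For the upper bound take the sequence from Proposition \ref{pro:gamma} for $S=(1-\delta)W_1$. For large $M$ it has fewer than $M$ sites, and at most $C\delta M$ are missing. We add these as a set with at most $C\delta^{1-1/d}L^{d-1}$ boundary bonds, at a distance tending to infinity. By Proposition \ref{pro:loc} the values of $F$ add up to within $o(L^{d-1})$. Letting $\delta\to0$ we find $\inf_{|\Lambda|=M}F\leq(w_0+o(1))L^{d-1}$.

For the lower bound we may assume $F(\Lambda)\leq CL^{d-1}$, so that $|\partial\Lambda|\leq CL^{d-1}$. Take $\Phi$ from Proposition \ref{pro:loc} and partition $\Z^d$ into cubes $Q$ of side $\lceil KL\rceil$. By averaging over translations of the partition, we can arrange that at most $CRL^{d-1}/K$ sites of $\Lambda$ are within distance $2R$ of another cube. Only windows containing such a site contribute to $\Phi(\Lambda)-\sum_Q\Phi(\Lambda\cap Q)$. Given $\delta>0$, we can therefore choose first $\eta$ and then $K$ such that
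$$
F(\Lambda)\geq\sum_QF(\Lambda\cap Q)-\delta L^{d-1}.
$$
Let $v_Q=|\Lambda\cap Q|/M$ and $v=\max_Qv_Q$. By Proposition \ref{pro:lower} and the isoperimetric inequality there is $\tau>0$ such that $F(\Lambda\cap Q)\geq2w_0v_QL^{d-1}$ if $v_Q\leq\tau$. Each of the other cubes, of which there are at most $1/\tau$, satisfies
$$
F(\Lambda\cap Q)\geq\big(w_0v_Q^{1-1/d}-o(1)\big)L^{d-1}.
$$
This follows from the compactness of uniformly bounded sets of bounded perimeter, Proposition \ref{pro:gamma} and the Wulff inequality. Since $\sum_Qv_Q=1$, we arrive at
$$
L^{1-d}F(\Lambda)\geq w_0\min(2,v^{-1/d})-\delta-o(1),
$$
which proves \eqref{eq:main}.

For almost minimizers the last inequality gives $v\geq1-C\delta-o(1)$. As $\delta$ is arbitrary, suitable translates of the sets $L^{-1}[\Lambda]$ are tight, and hence precompact in $L^1(\R^d)$. Every limit $S$ has $|S|=1$ and $\Per_\sigma(S)\leq w_0$, so it is a translate of $W_1$.
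\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seg}]
Part (i) follows from \eqref{eq:dual} with $\lambda=\mu$ and Proposition \ref{pro:lower}.

For (ii) we use that, by Lemma \ref{lem:ens}, electrons confined to a large, nearly cubic set at filling $n'$ have energy $e(n')+o(1)$ per site. Suppose first that $U<\mu$, and let $n'<n$ be the filling with Fermi level $U$. We fill such a set to $n'$ and put the other electrons outside, with energies arbitrarily close to $U$. The energy per site tends to $e(n')+U(n-n')$, which is less than $e(n)$ by strict convexity.

Now let $\mu\leq U\leq c_0U_0(n)$. Since $\mu\geq cn^{2/d}$, for small $c_0$ this forces $n\geq1/2$, so $U\geq2d$. If $x$ is an isolated site of $\Lambda$, the function $\delta_x+U^{-1}\sum_{|y-x|=1}\delta_y$ has Rayleigh quotient at most $2d-d/U$. Let a fraction $t$ of $\Lambda$ consist of well separated sites carrying one electron each, and let the rest be nearly cubic. The energy per site is asymptotically at most
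$$
t\Big(2d-\frac dU\Big)+(1-t)\,e\Big(\frac{n-t}{1-t}\Big).
$$
Its derivative at $t=0$ is $\int(\varepsilon(k)-\mu)_+dk-d/U\leq C(1-n)^{1+2/d}-d/U$. This is negative if $c_0$ is small.

For (iii) let $U=\infty$. In view of \eqref{eq:equi} it suffices to show that $a(n)=\inf_{\Lambda\neq\emptyset}F(\Lambda)/|\partial\Lambda|$. The inequality $\geq$ is \eqref{eq:dual}. Conversely, given $\Lambda$, consider the union of a cube of side $L$ and $K$ translates of $\Lambda$, no two of them adjacent. We take $K$ and $L$ to be multiples of the denominator of $n$ with $L^{d-1}\ll K\ll L^d$. Since $F$ is additive over these pieces, Lemma \ref{lem:ens} gives $a(n)\leq F(\Lambda)/|\partial\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Fix $\delta>0$, and let $\sigma$ and $\sigma'$ belong to two pairs $(\mu,U)$ and $(\mu',U')$ for which $\mu$, $\mu'$, $\mu/U$ and $\mu'/U'$ are sufficiently small. Apply Proposition \ref{pro:rot} to a sequence $\Lambda_j\to S$ with $L_j^{1-d}F(\Lambda_j)\to\Per_\sigma(S)$. Then $\Lambda_j'\to OS$ with respect to the scales $L_j\kappa/\kappa'$. Since $F^{U'}_{\mu'}\leq F^\infty_{\mu'}$, Proposition \ref{pro:gamma} gives
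$$
(\kappa')^{-d-1}\Per_{\sigma'}(OS)\leq(1+\delta)\,\kappa^{-d-1}\Per_\sigma(S).
$$
Taking for $S$ a thin cylinder, we obtain $(\kappa')^{-d-1}\sigma'(\nu')\leq(1+\delta)\kappa^{-d-1}\sigma(\nu)$ for all unit vectors $\nu,\nu'$. The two pairs can be interchanged, so $\log(\kappa^{-d-1}\sigma(\nu))$ converges uniformly to a constant. It remains to note that $n/\kappa^d$ has a positive limit.
\end{proof}

Propositions \ref{pro:lower}, \ref{pro:loc}, \ref{pro:gamma} and \ref{pro:rot} are proved in Sections \ref{sec:lower}, \ref{sec:loc}, \ref{sec:gamma} and \ref{sec:low}, respectively.

\section{The lower bound}\label{sec:lower}

We write $a_\pm(k)=(\varepsilon(k)-\mu)_\pm$ and $A_\pm=(h-\mu)_\pm$. We begin with an estimate on the energy needed to transfer a momentum $\xi$ across the Fermi surface.

\begin{lemma}\label{lem:w}
For all $\xi\in[-\pi,\pi]^d$,
$$
w(\xi):=\int\min\big(a_+(q+\xi),a_-(q)\big)\,dq\geq c\,\rho\min(|\xi|^2,\rho^{2/d}).
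$$
\end{lemma}

\begin{proof}
Let $\mathbf1=(1,\dots,1)$. The substitution $q\mapsto\pi\mathbf1-q-\xi$ replaces $\mu$ by $4d-\mu$, so we may assume $\mu\leq2d$. By symmetry we may also assume $\xi_1\geq\dots\geq\xi_d\geq0$. Define $\theta\in(0,\pi/2]$ by $\varepsilon(\theta\mathbf1)=\mu$. Then $\theta$ is comparable to $\kappa$ and to $\rho^{1/d}$. On the cube $|q-\theta\mathbf1|_\infty\leq\theta/2$ all partial derivatives of $\varepsilon$ lie between $c\theta$ and $C\theta$. Let $\alpha>0$ be a small constant.

If $\xi_1\leq\theta/4$, then $\varepsilon(q+\xi)-\varepsilon(q)\geq3\alpha\theta\xi_1$ for $|q-\theta\mathbf1|_\infty\leq\theta/4$. When $q_2,\dots,q_d$ are within $\alpha\theta$ of $\theta$, the condition
$$
\alpha\theta\xi_1\leq\mu-\varepsilon(q)\leq2\alpha\theta\xi_1
$$
holds for $q_1$ in a subinterval of $[3\theta/4,5\theta/4]$ of length at least $c\xi_1$. There the integrand is at least $\alpha\theta\xi_1$, so $w(\xi)\geq c\theta^d\xi_1^2$.

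If $\xi_1>\theta/4$, put $q_i=\min((1-\alpha)\theta,\pi-\xi_i)$. All coordinates of $q+\xi$ lie in $[(1-\alpha)\theta,\pi]$, and the first is at least $(5/4-\alpha)\theta$. Hence $\varepsilon(q)\leq\mu-c\theta^2$ and $\varepsilon(q+\xi)\geq\mu+c\theta^2$. Since $\sqrt\varepsilon$ is Lipschitz, both inequalities persist, with a smaller constant, in a ball of radius $c\theta$ around $q$. Thus $w(\xi)\geq c\theta^{d+2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:lower}]
We have $\mu\leq CU_0(n)$, so $U\geq4\mu$ for large $C_0$. Let $P$ be multiplication by $1_\Lambda$, let $P^\perp=1-P$, and let $\gamma$ be the spectral projection of $H_\Lambda$ onto $(-\infty,\mu)$. It has finite rank. With the Hilbert--Schmidt norm $\|\cdot\|_2$, put
$$
X=\|A_+^{1/2}\gamma\|_2^2,\quad Y=\|(1-\gamma)PA_-^{1/2}\|_2^2,\quad m=\|\gamma P^\perp\|_2^2,\quad B=\|P^\perp A_-P\|_2^2 .
$$
For $U=\infty$ we have $m=0$ and read $Um=0$. In that case $X$ and $Y$ are the two terms dropped in the proof of the Berezin--Li--Yau inequality, compare \cite{FLU,FLP}. In general $F=X+\tr A_-(P-\gamma)+Um$ and
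$$
P-\gamma=P(1-\gamma)P-P\gamma P^\perp-P^\perp\gamma P-P^\perp\gamma P^\perp .
$$
Since $A_-\leq\mu$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:FXY}
F\geq X+Y+(U-\mu)m-2\sqrt{Bm}\geq X+Y+\tfrac14Um-4B/U .
\end{equation}

Let $K_1(k,q)$ and $K_2(k,q)$ be the kernels of $\gamma P$ and $(1-\gamma)P$ in momentum space. Their sum is $\widehat{1_\Lambda}(k-q)$. Therefore, by Lemma \ref{lem:w},
\begin{equation}\label{eq:XYG}
X+Y\geq\iint\big(a_+(k)|K_1|^2+a_-(q)|K_2|^2\big)\,dk\,dq\geq\frac12\int w(\xi)|\widehat{1_\Lambda}(\xi)|^2d\xi\geq c\,G(\Lambda).
\end{equation}
On the other hand,
$$
B=\tfrac12\|[A_-,P]\|_2^2=\frac12\iint|a_-(q+\xi)-a_-(q)|^2\,dq\ |\widehat{1_\Lambda}(\xi)|^2\,d\xi .
$$
The function $a_-$ is bounded by $\mu$, has Lipschitz constant at most $2\sqrt\mu$, and vanishes outside a set of measure $n$. So the inner integral is at most $Cn\mu\min(|\xi|^2,\mu)$. Treating $n\leq1/2$ and $n\geq1/2$ separately, we find $B\leq CU_0(n)G(\Lambda)$. For large $C_0$ the last term in \eqref{eq:FXY} is thus at most $(X+Y)/2$ in size, and
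\begin{equation}\label{eq:apriori}
X+Y+Um+G(\Lambda)\leq CF(\Lambda).
\end{equation}
The second inequality of the proposition follows from $\min(h,\rho^{2/d})\geq\rho^{2/d}h/(4d)$.
\end{proof}

\section{Localization}\label{sec:loc}

In this section we prove Proposition \ref{pro:loc}. The only obstacle to locality is the singularity of $(\,\cdot-\mu)_-$ at the Fermi level. We remove it by means of a Schatten quasi-norm estimate. Related bounds on singular values of semigroup differences appear in \cite{HKNSV}, and quasi-norms are used for non-smooth functions of operators in \cite{Sob}.

We need the standard random walk bounds
\begin{equation}\label{eq:walk}
\sup_x\mathbb P\big(\omega(s/\mu)=x\big)\leq C_s\kappa^d,\qquad\mathbb E\exp\big(\alpha\kappa\,\omega^*_{s/\mu}\big)\leq C_{s,\alpha},
\end{equation}
valid for all $s,\alpha>0$ uniformly in $0<\mu<4d$. Let $D(x)$ be the distance from $x$ to the endpoints of the boundary bonds. Summing over the cubes $Q$ in the definition of $b(\Lambda)$, we have
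\begin{equation}\label{eq:cubes}
\sum_Q\max_{x\in Q}e^{-\alpha\kappa D(x)}\leq C_\alpha\,b(\Lambda).
\end{equation}

\subsection{A bound on singular values}

Put $T=e^{-h/\mu}$ and $T_\Lambda=e^{-H_\Lambda/\mu}$. On $\ell^2(\Z^d)\oplus\ell^2(\Z^d)$ let $\widehat T=T\oplus e^{-U/\mu}T$, and let $J\psi=(P\psi,P^\perp\psi)$. Then $J$ is an isometry. We write $\|K\|_q^q$ for the sum of the $q$-th powers of the singular values $s_l(K)$. For $q\leq1$ this quantity is subadditive \cite{McC}.

\begin{lemma}\label{lem:schatten}
The operator $K=JT_\Lambda-\widehat TJ$ satisfies $\|K\|_{1/2}^{1/2}\leq C\,b(\Lambda)$.
\end{lemma}

\begin{proof}
The components of $K$ are $PT_\Lambda-TP$ and $P^\perp T_\Lambda-e^{-U/\mu}TP^\perp$. In their Feynman--Kac representations, paths that stay in $\Lambda$ or in $\Lambda^c$ do not contribute. So both kernels are bounded in absolute value by $\mathbb P(y+\omega(1/\mu)=x,\ \omega^*_{1/\mu}\geq D(y))$, and \eqref{eq:walk} gives
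$$
\|K1_Q\|^2\leq\|K1_Q\|_2^2\leq C\max_{y\in Q}e^{-\kappa D(y)} .
$$
Next, let $\zeta(x)=e^{\kappa|x-x_Q|}$ with some $x_Q\in Q$, and write
$$
T_\Lambda1_Q=\big(T_\Lambda^{1/8}\zeta^{-1}\big)\big(\zeta T_\Lambda^{1/8}\zeta^{-2}\big)\cdots\big(\zeta^7T_\Lambda^{1/8}\zeta^{-8}\big)\,\zeta^81_Q .
$$
The kernel of $T_\Lambda^{1/8}$ is dominated by that of $T^{1/8}$. By \eqref{eq:walk}, each of the eight bracketed factors has squared Hilbert--Schmidt norm at most $C\kappa^d\sum_y\zeta(y)^{-2}\leq C$. H\"older's inequality gives $\|T_\Lambda1_Q\|_{1/4}\leq C$. The same holds for $T$, and therefore $\|K1_Q\|_{1/4}\leq C$. Now
$$
\|K\|_{1/2}^{1/2}\leq\sum_Q\|K1_Q\|_{1/2}^{1/2}\leq\sum_Q\|K1_Q\|^{1/4}\,\|K1_Q\|_{1/4}^{1/4},
$$
and the claim follows from \eqref{eq:cubes}.
\end{proof}

\subsection{Reduction to heat kernels}

For a function $g$ on $[0,1]$ let $K(g)=Jg(T_\Lambda)-g(\widehat T)J$. Take $f(s)=(1+\log s)_+$. Since $U>\mu$, we have $f(e^{-U/\mu}T)=0$, and hence
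$$
F(\Lambda)=-\mu\tr J^*K(f).
$$
Duhamel's formula gives $\|K(e^{\mathrm it\,\cdot})\|_1\leq|t|\,\|K\|_1$, and $\|K\|_1\leq Cb(\Lambda)$ by Lemma \ref{lem:schatten}. Extending $g$ to $\R$ and using Fourier inversion, we obtain
\begin{equation}\label{eq:smooth}
\|K(g)\|_1\leq C\|g\|_{H^2(0,1)}\,b(\Lambda).
\end{equation}

The derivative of $f$ jumps by $e$ at $s_0=1/e$. For $\delta>0$ let
$$
k_\delta(s)=\frac2\pi\int_0^\delta\Big(1-y\operatorname{Im}\frac1{s-s_0-\mathrm iy}\Big)dy=|s-s_0|-\frac2\pi(s-s_0)\arctan\frac{s-s_0}\delta .
$$
Then $f-\frac e2k_\delta\in H^2(0,1)$. For $z=s_0\pm\mathrm iy$ we have
$$
K\big((\,\cdot-z)^{-1}\big)=-(\widehat T-z)^{-1}K(T_\Lambda-z)^{-1}.
$$
The left side has norm at most $2/y$, so its $l$-th singular value is at most
$$
\min\big(2y^{-1},y^{-2}s_l(K)\big)\leq\sqrt2\,y^{-3/2}s_l(K)^{1/2}.
$$
Since $K(1)=0$, Lemma \ref{lem:schatten} yields $\|K(k_\delta)\|_1\leq C\sqrt\delta\,b(\Lambda)$.

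We choose $\delta$ small and then approximate $f-\frac e2k_\delta$ in $H^2(0,1)$ by a polynomial $g(s)=\sum_ic_is^i$. By \eqref{eq:smooth}, and with choices depending only on $\eta$ and $d$, we achieve
$$
\big|F(\Lambda)+\mu\tr J^*K(g)\big|\leq\tfrac12\eta\,\mu\,b(\Lambda).
$$
By the Feynman--Kac formula, $-\mu\tr J^*K(g)$ equals $\Phi(\Lambda)$ with $R=\infty$.

It remains to discard the long paths. Let $t=i/\mu$. Splitting a closed path at time $t/2$ and using time reversal and \eqref{eq:walk}, we get
$$
\mathbb P\big(\omega(t)=0,\ \omega_t^*\geq r\big)\leq C_i\,\kappa^de^{-\kappa r}.
$$
A discarded path contributes at the site $x$ only if $\omega_t^*\geq\max(R,D(x))$. By \eqref{eq:cubes} the total contribution of these paths is at most $C_\eta e^{-R_0/2}\mu\,b(\Lambda)$. Taking $R_0$ large proves Proposition \ref{pro:loc}. \qed

\section{The surface tension}\label{sec:gamma}

Here we prove Proposition \ref{pro:gamma}. By Propositions \ref{pro:lower} and \ref{pro:loc}, for every $0<\eta<1$ there is a functional $\Phi$ of some range $R\geq1$ with
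\begin{equation}\label{eq:sandwich}
(1-\eta)F\leq\Phi\leq(1+\eta)F .
\end{equation}
We first treat $\Phi$, and constants may depend on it. The argument follows the usual covering scheme for surface energies, compare \cite{BIV,BC}. Some care is needed because $\varphi$ may change sign, and we only know that $\Phi\geq0$ on finite sets.

This positivity extends to sets with finite complement. Indeed, remove from a cube of side $L$ a periodic array of well separated translates of $\Lambda^c$. The value of $\Phi$ on the resulting set is $cL^d\Phi(\Lambda)+O(L^{d-1})$ with $c>0$, so $\Phi(\Lambda)\geq0$.

\subsection{Flat interfaces}

For a unit vector $\nu$ let $\mathbb H_\nu=\{x\in\Z^d:x\cdot\nu<0\}$. Let $Q\subset\R^d$ be a closed cube of side $l\geq1$, centered at $0$, with a face orthogonal to $\nu$. We write $\Phi(\Lambda;Q)$ for the sum of $\varphi(\Lambda-x)$ over all $x$ whose window meets $Q$, and we put
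$$
\mathfrak m_\nu(Q)=\min\{\Phi(\Lambda;Q):\ \Lambda\sd\mathbb H_\nu\subset Q\}.
$$

\begin{lemma}\label{lem:cell}
The limit $\sigma_\Phi(\nu)=\lim_{l\to\infty}l^{1-d}\mathfrak m_\nu(Q)$ exists and does not depend on the choice of the cubes. It is an even, Lipschitz continuous function of $\nu$.
\end{lemma}

\begin{proof}
We have $|\mathfrak m_\nu(Q)|\leq Cl^{d-1}$. For the upper bound take $\Lambda=\mathbb H_\nu$. For the lower bound note that $\Phi(\Lambda;Q)$ differs from $\Phi(\Lambda\cap Q)\geq0$ only through windows meeting $\partial Q$.

Let $Q'$ be a much larger cube, of side $l'$, belonging to a direction $\nu'$ close to $\nu$. We start from the configuration that equals $\mathbb H_\nu$ in $Q'$ and $\mathbb H_{\nu'}$ outside. Let $Q^+$ be the dilate of $Q$ of side $l+4R$. Tile $\nu^\perp$ by $(d-1)$-cubes parallel to $Q$ of side $l+4R+2\sqrt d$, and round their centers to lattice points $y$. The cubes $y+Q^+$ are disjoint. In each of them that lies in $Q'$, we replace the configuration by the translate by $y$ of a minimizer for $\mathfrak m_\nu(Q)$.

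As $l'\to\infty$, the number of these cubes is $(l'/l)^{d-1}(1+O(l^{-1}+|\nu-\nu'|)+o(1))$, and the windows meeting $y+Q$ contribute exactly $\mathfrak m_\nu(Q)$. Every other contributing window is within bounded distance of $\nu^\perp$, or of the part of $\partial Q'$ between $\nu^\perp$ and $\nu'^\perp$. There are at most $C(l^{-1}+|\nu-\nu'|+o(1))(l')^{d-1}$ such windows. Hence
$$
\limsup_{l'\to\infty}\,(l')^{1-d}\,\mathfrak m_{\nu'}(Q')\leq l^{1-d}\,\mathfrak m_\nu(Q)+Cl^{-1}+C|\nu-\nu'| .
$$
This gives the existence of the limit, its independence of the cubes and its continuity. It is even because $\varphi(-\Lambda)=\varphi(\Lambda)$.
\end{proof}

\subsection{Sets of finite perimeter}

\begin{lemma}\label{lem:gamma}
Both assertions of Proposition \ref{pro:gamma} hold with $\Phi$ and $\sigma_\Phi$ in place of $F$ and $\sigma$.
\end{lemma}

\begin{proof}
We drop the index $j$ and allow constants to depend on $S$. Fix a small $\delta>0$. By De Giorgi's structure theorem \cite[Section 3.5]{AFP} and Vitali's covering theorem for $\mathcal H^{d-1}$, there are finitely many disjoint closed cubes $Q_i$ with the following properties. The cube $Q_i$ has side $r_i\leq\delta$, center $z_i\in\partial^*S$ and a face orthogonal to $\nu_i=\nu_S(z_i)$. Inside $Q_i$, the set $S$ differs from $\{(x-z_i)\cdot\nu_i<0\}$ by a set of measure at most $\delta^2r_i^d$. Moreover,
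$$
\sum_ir_i^{d-1}\leq C,\qquad\Big|\sum_i\sigma_\Phi(\nu_i)\,r_i^{d-1}-\Per_{\sigma_\Phi}(S)\Big|\leq C\delta,
$$
and the perimeter of $S$ outside the concentric cubes of sides $(1-2\delta)r_i$ is at most $C\delta$.

Let $S_L$ be the set of sites $x$ for which more than half of $[\{x\}]$ lies in $LS$. By the relative isoperimetric inequality $S_L\to S$, and for each boundary bond of $S_L$ the set $LS$ has perimeter at least $c$ in the union of the two corresponding unit cubes.

Now let $\Lambda\to S$ and let $L$ be large. Choose a lattice point $y_i$ nearest to $Lz_i$ and put $\mathbb H_i=y_i+\mathbb H_{\nu_i}$. Let $Z_i$ be the set of sites in $LQ_i$ at which $\Lambda$, $S_L$ and $\mathbb H_i$ do not all agree. Then $|Z_i|\leq C\delta^2(Lr_i)^d$. By averaging over the side length, we find a cube $B_i$, centered at $y_i$ and parallel to $Q_i$, with side between $(1-\delta)Lr_i$ and $(1-\delta/2)Lr_i$, such that at most $C\delta(Lr_i)^{d-1}$ windows meet both $\partial B_i$ and $Z_i$. By Lemma \ref{lem:cell},
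\begin{equation}\label{eq:cells}
\Big|L^{1-d}\sum_i\mathfrak m_{\nu_i}(B_i-y_i)-\Per_{\sigma_\Phi}(S)\Big|\leq C\delta .
\end{equation}

We call a window \emph{exceptional} if it meets both $\partial B_i$ and $Z_i$ for some $i$, or if it is not contained in any $B_i$ and $1_{S_L}$ is not constant on it. There are at most $C\delta L^{d-1}$ exceptional windows. For those of the first kind this was just arranged. Any other exceptional window that meets $\partial B_i$ also meets the boundary hyperplane of $\mathbb H_i$, so there are $O(L^{d-2})$ of these. The remaining ones contain a boundary bond of $S_L$ outside $\bigcup_iB_i$, and they are controlled by the perimeter bound above.

For the lower bound let $\Lambda_i$ equal $\Lambda$ in $B_i$ and $\mathbb H_i$ outside, and define the lattice sets
$$
\Lambda_-=\Lambda\setminus\Big(S_L\cup\bigcup_iB_i\Big),\qquad\Lambda_+=\Lambda\cup S_L^c\cup\bigcup_i(B_i\cap\Z^d).
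$$
Consider a window that is not exceptional. If it lies in $B_i$, then on this window $\Lambda_i=\Lambda$, the set $\Lambda_-$ is empty and $\Lambda_+$ is full. If it meets $B_i$ without lying in it, then each of $\Lambda$, $\Lambda_i$, $\Lambda_\pm$ is empty or full there. If it misses all $B_i$, then either $\Lambda_-=\Lambda$ and $\Lambda_+$ is full, or $\Lambda_+=\Lambda$ and $\Lambda_-$ is empty. Consequently,
$$
\Phi(\Lambda)\geq\Phi(\Lambda_-)+\Phi(\Lambda_+)+\sum_i\Phi(\Lambda_i;B_i)-C\delta L^{d-1}.
$$
The first two terms are non-negative, because $\Lambda_-$ and $\Lambda_+^c$ are finite. The lower bound follows from \eqref{eq:cells} as $\delta\to0$.

For the second assertion we perform the same construction with $\Lambda=S_L$. Inside each $B_i$ we replace $S_L$ by the translate of a minimizer for $\mathfrak m_{\nu_i}(B_i-y_i)$. The resulting set $\Lambda^*$ satisfies
$$
\Phi(\Lambda^*)\leq\sum_i\mathfrak m_{\nu_i}(B_i-y_i)+C\delta L^{d-1},\qquad|\Lambda^*\sd S_L|\leq C\delta L^d .
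$$
Now \eqref{eq:cells} and a diagonal argument give the required sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gamma}]
An even continuous function $\sigma$ is recovered from the values of $\Per_\sigma$ on thin cylinders, so inequalities between such perimeters pass to their densities. By \eqref{eq:sandwich} and Lemma \ref{lem:gamma}, the densities belonging to $\eta$ and $\eta'$ satisfy
$$
\sigma_\Phi/(1+\eta)\leq\sigma_{\Phi'}/(1-\eta').
$$
Hence they converge uniformly to an even continuous function $\sigma$ as $\eta\to0$. Both assertions for $F$ follow from \eqref{eq:sandwich}, the second by a diagonal argument.

By Proposition \ref{pro:lower} and the lower semicontinuity of the ordinary perimeter, $\sigma>0$. The two assertions imply that $\Per_\sigma$ is lower semicontinuous in $L^1$. This forces the homogeneous extension of $\sigma$ to be convex, as one sees by corrugating a flat face, see \cite[Section 5.2]{AFP}. Thus $\sigma$ is a norm.
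\end{proof}

\section{The dilute limit}\label{sec:low}

In this section we prove Proposition \ref{pro:rot}. We assume $n\leq1/2$ and $U\geq C_0U_0(n)$. Then $G(\Lambda)$ is comparable to $n\langle1_\Lambda,\min(h,\mu)1_\Lambda\rangle$.

By an \emph{$r$-set} we mean the interior $\Omega$ of a finite union of closed cubes of the grid $r\Z^d$. We put
$$
\Omega_{O,\mu}=\{x\in\Z^d:\ \kappa x\in O\Omega\}.
$$
We first replace $\Lambda$ by a set of this form, with $r$ independent of $\mu$, and then show that the energy of such a set hardly depends on $O$ and $\mu$.

\subsection{Removing the microstructure}

\begin{lemma}\label{lem:reg}
For every $\delta>0$ there is $0<r\leq1$ such that, if $\mu/U$ is small enough in terms of $\delta$, every finite $\Lambda$ admits an $r$-set $\Omega$ for which $\Lambda_1=\Omega_{\mathrm{id},\mu}$ satisfies
$$
F^\infty_\mu(\Lambda_1)\leq(1+\delta)F(\Lambda),\qquad\kappa^d|\Lambda_1\sd\Lambda|\leq C_\delta F(\Lambda)/\mu .
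$$
\end{lemma}

\begin{proof}
Let $H'=h+V/2$ and $u=\mu(H'+\mu)^{-1}1_\Lambda$. Then $0\leq u\leq1$ and $hu\leq\mu$ pointwise, and $u$ attains the minimum
$$
\mathcal C=\min_\psi\big(\langle\psi,H'\psi\rangle+\mu\|\psi-1_\Lambda\|^2\big).
$$
With $\gamma$ as in Section \ref{sec:lower} and $g(x)=\gamma(x,x)^{1/2}$, we claim that
\begin{equation}\label{eq:cap}
n\,\mathcal C\leq CF(\Lambda),\qquad g\leq C\sqrt n\,u .
\end{equation}

For the first bound let $e_q(x)=e^{\mathrm iq\cdot x}$ with $\varepsilon(q)\leq\mu/2$, and take $\psi_q=\overline{e_q}\,\gamma Pe_q$. Since $\varepsilon(k-q)\leq2\varepsilon(k)+2\varepsilon(q)$, we have $\varepsilon(k-q)\leq2a_+(k)+\min(\varepsilon(k-q),3\mu)$. Therefore
$$
\langle\psi_q,h\psi_q\rangle\leq2\|A_+^{1/2}\gamma Pe_q\|^2+6\mu\|\psi_q-1_\Lambda\|^2+2\langle1_\Lambda,\min(h,3\mu)1_\Lambda\rangle .
$$
Moreover, $\mu\|\psi_q-1_\Lambda\|^2\leq2a_-(q)\|(1-\gamma)Pe_q\|^2$ and $\int\|P^\perp\psi_q\|^2dq\leq m$. The admissible $q$ form a set of measure comparable to $n$. Integrating over it gives $n\,\mathcal C\leq C(X+Y+Um+G(\Lambda))$, and we conclude by \eqref{eq:apriori}.

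For the second bound note that $g^2\leq Cn$, by $\gamma\leq eT_\Lambda$ and \eqref{eq:walk}. From $((H_\Lambda-\mu)\gamma)(x,x)\leq0$ and $|\gamma(x,y)|\leq g(x)g(y)$ we get $H_\Lambda g\leq\mu g$ pointwise. As $U\geq4\mu$, this implies $(H'+\mu)g\leq2\mu Pg\leq C\sqrt n\,\mu1_\Lambda$. The resolvent preserves positivity, so \eqref{eq:cap} follows.

Now let $0<s<1/4$ and $0<\tau\leq s^2/4$, and put $v=e^{-\tau h/\mu}u+\tau$. From $hu\leq\mu$ we get $u\leq v$. The spectral theorem gives $\|v-\tau-u\|^2\leq\tau\mathcal C/\mu$. The gradient of the kernel of $e^{-th}$ has $\ell^1$-norm at most $Ct^{-1/2}$, so
$$
|v(x)-v(y)|\leq C\tau^{-1/2}\kappa|x-y| .
$$
Define a finitely supported cutoff function by
$$
\chi=\min\Big(1,\frac{(\log(v/s^2))_+}{\log(1/s)}\Big).
$$
Let $r=c\tau^{1/2}s^2$, and let $\Omega$ be the $r$-set formed by the cubes that contain a point $\kappa x$ with $\chi(x)>0$. Then $\chi$ is supported in $\Lambda_1$, and $v-\tau\geq s^2/4$ on $\Lambda_1$ if $c$ is small. On $\Lambda\setminus\Lambda_1$ we have $u\leq s^2$. Hence
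\begin{equation}\label{eq:vol}
\mu|\Lambda_1\setminus\Lambda|\leq Cs^{-4}(\tau+\mu/U)\,\mathcal C,\qquad\mu|\Lambda\setminus\Lambda_1|\leq C\,\mathcal C .
\end{equation}

We use $\chi\gamma\chi$ as a trial density matrix on $\Lambda_1$. Since $h\leq H_\Lambda$ and $(H_\Lambda-\mu)_-\leq\mu\gamma$, the IMS localization formula gives
$$
\tr(h-\mu)\chi\gamma\chi\leq-\tr(H_\Lambda-\mu)_-+\mu\sum_{\chi(x)<1}g(x)^2+\sum_{\{x,y\}}(\chi(x)-\chi(y))^2g(x)g(y),
$$
where the last sum runs over all bonds. Where $\chi<1$ we have $u<s$. By \eqref{eq:cap}, the second term on the right is therefore at most $C(s^2+\mu/U)\,n\,\mathcal C$. For the third term we use $g\leq C\sqrt n\,v$ and the elementary inequality $tt'(\log t-\log t')^2\leq(t-t')^2$. They bound it by
$$
\frac{Cn}{\log^2s}\sum_{\{x,y\}}(v(x)-v(y))^2\leq\frac{Cn}{\log^2s}\,\langle u,hu\rangle\leq\frac{Cn\,\mathcal C}{\log^2s}.
$$
Together with $p(\mu)\leq n\mu$, \eqref{eq:cap} and \eqref{eq:vol}, this yields
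$$
F^\infty_\mu(\Lambda_1)\leq F(\Lambda)+C\Big(\frac1{\log^2s}+\frac{\tau+\mu/U}{s^4}\Big)F(\Lambda).
$$
We choose first $s$, and then $\tau$ and $\mu/U$, small. The bound on the symmetric difference follows from \eqref{eq:cap} and \eqref{eq:vol}.
\end{proof}

\subsection{Rotation and rescaling}

Let $\mathfrak f(\Omega)$ be the number of grid faces that separate a cube of $\Omega$ from a cube outside $\Omega$.

\begin{lemma}\label{lem:inv}
Let $0<r\leq1$ and $\delta>0$. If $\mu$ and $\mu'$ are small enough, then for all $r$-sets $\Omega$ and all $O\in SO(d)$
$$
\Big|\frac{F^\infty_{\mu'}(\Omega_{O,\mu'})}{\mu'}-\frac{F^\infty_\mu(\Omega_{\mathrm{id},\mu})}\mu\Big|\leq\delta\,\mathfrak f(\Omega),\qquad\mathfrak f(\Omega)\leq Cr^{-d}\,\frac{F^\infty_\mu(\Omega_{\mathrm{id},\mu})}\mu .
$$
\end{lemma}

\begin{proof}
We have $b(\Omega_{O,\mu})\leq C\mathfrak f(\Omega)$. By Proposition \ref{pro:loc} it therefore suffices to prove the first estimate for $\Phi$, with $\eta$ fixed and $R=R_0/\kappa$. The contribution of a half-open grid cube $Q$ to $\Phi(\Omega_{O,\mu})/\mu$ is
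$$
\sum_ic_i\sum_{\kappa x\in O(Q\cap\Omega)}\mathbb P\big(\omega(i/\mu)=0,\ \kappa\omega^*_{i/\mu}\leq R_0,\ x+\omega\text{ leaves }\Omega_{O,\mu}\text{ by time }i/\mu\big).
$$
As $\mu\to0$, the local central limit theorem gives $\kappa^{-d}\mathbb P(\omega(i/\mu)=0)\to(4\pi i)^{-d/2}$. Conditioned on this event, the path $t\mapsto\kappa\omega(t/\mu)$ converges in law to the Brownian bridge $\beta_i$ of duration $i$ associated with the Laplacian. The law of $\beta_i$ is rotation invariant, and $\sup|\beta_i|\neq R_0$ almost surely. Since $\Omega$ satisfies an exterior cone condition, a bridge that starts in $\Omega$ and reaches $\partial\Omega$ almost surely leaves $\overline\Omega$. By dominated convergence, the contribution of $Q$ tends to
$$
\sum_ic_i(4\pi i)^{-d/2}\int_{Q\cap\Omega}\mathbb P\big(\sup|\beta_i|\leq R_0,\ y+\beta_i\text{ leaves }\Omega\big)\,dy ,
$$
which does not depend on $O$.

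The convergence is uniform in $\Omega$, $Q$ and $O$. Indeed, up to translation there are only finitely many possibilities for $\Omega$ within distance $R_0+1$ of $Q$. Along any sequence we may thus assume that this part of $\Omega$ is fixed and that the rotations converge. The argument above then applies for any position of the lattice. Only cubes within distance $R_0$ of $\partial\Omega$ contribute, and there are at most $C_{r,R_0}\mathfrak f(\Omega)$ of them. This proves the first estimate.

For the second let $\Lambda_1=\Omega_{\mathrm{id},\mu}$. For $z\in\Z^d$ with $|z|\leq1/\kappa$ we have $|1-e^{\mathrm ik\cdot z}|^2\leq C\min(1,\varepsilon(k)/\mu)$. By Plancherel's theorem and Proposition \ref{pro:lower},
$$
\kappa^d|\Lambda_1\sd(\Lambda_1+z)|\leq CG(\Lambda_1)/\mu\leq CF^\infty_\mu(\Lambda_1)/\mu .
$$
Let $z$ have length $\lfloor r/(2\kappa)\rfloor$ and point along a coordinate axis. For small $\kappa$, each boundary face orthogonal to $z$ contributes at least $cr^d$ to the left side. Summing over the axes completes the proof.
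\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:rot}]
Take $r$ and $\Omega$ from Lemma \ref{lem:reg} and put $\Lambda'=\Omega_{O,\mu'}$. We apply Lemma \ref{lem:inv} with $\delta r^d$ in place of $\delta$. If $\mu_0$ is small, this gives
$$
F^\infty_{\mu'}(\Lambda')/\mu'\leq(1+C\delta)(1+\delta)\,F(\Lambda)/\mu ,
$$
which is the first claim after renaming $\delta$. Both $|\kappa'[\Lambda']\sd O\Omega|$ and $|\kappa[\Lambda_1]\sd\Omega|$ are at most $C\mathfrak f(\Omega)$. So the second claim follows from the second estimates in Lemmas \ref{lem:reg} and \ref{lem:inv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FK} L. M. Falicov and J. C. Kimball, Simple model for semiconductor-metal transitions: SmB$_6$ and transition-metal oxides, \emph{Phys. Rev. Lett.} \textbf{22} (1969), 997.

\bibitem{KL} T. Kennedy and E. H. Lieb, An itinerant electron model with crystalline or magnetic long range order, \emph{Physica A} \textbf{138} (1986), 320.

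\bibitem{FF} J. K. Freericks and L. M. Falicov, Two-state one-dimensional spinless Fermi gas, \emph{Phys. Rev. B} \textbf{41} (1990), 2163.

\bibitem{Lem} P. Lemberger, Segregation in the Falicov--Kimball model, \emph{J. Phys. A} \textbf{25} (1992), 715.

\bibitem{FLU} J. K. Freericks, E. H. Lieb and D. Ueltschi, Segregation in the Falicov--Kimball model, \emph{Comm. Math. Phys.} \textbf{227} (2002), 243.

\bibitem{Uel} D. Ueltschi, Segregation in the asymmetric Hubbard model, \emph{J. Stat. Phys.} \textbf{116} (2004), 681.

\bibitem{GU} C. Gruber and D. Ueltschi, The Falicov--Kimball model, arXiv:math-ph/0502041.

\bibitem{Gol} P. S. Goldbaum, Lower bound for the segregation energy in the Falicov--Kimball model, \emph{J. Phys. A} \textbf{36} (2003), 2227.

\bibitem{BIV} T. Bodineau, D. Ioffe and Y. Velenik, Rigorous probabilistic analysis of equilibrium crystal shapes, \emph{J. Math. Phys.} \textbf{41} (2000), 1033.

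\bibitem{AFS} Y. Au Yeung, G. Friesecke and B. Schmidt, Minimizing atomic configurations of short range pair potentials in two dimensions: crystallization in the Wulff shape, \emph{Calc. Var. Partial Differential Equations} \textbf{44} (2012), 81.

\bibitem{BC} A. Braides and M. Cicalese, Interfaces, modulated phases and textures in lattice systems, \emph{Arch. Ration. Mech. Anal.} \textbf{223} (2017), 977.

\bibitem{Lar} S. Larson, Asymptotic shape optimization for Riesz means of the Dirichlet Laplacian over convex domains, \emph{J. Spectr. Theory} \textbf{9} (2019), 857.

\bibitem{FL} R. L. Frank and S. Larson, An asymptotic shape optimization problem for Riesz means of Laplacian eigenvalues, arXiv:2604.18262.

\bibitem{FM} I. Fonseca and S. M\"uller, A uniqueness proof for the Wulff theorem, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{119} (1991), 125.

\bibitem{FLP} R. L. Frank, S. Larson and P. Pfeiffer, Improved semiclassical eigenvalue estimates for the Laplacian and the Landau Hamiltonian, arXiv:2502.02388.

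\bibitem{HKNSV} D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann and I. Veseli\'c, Bounds on the spectral shift function and the density of states, \emph{Comm. Math. Phys.} \textbf{262} (2006), 489.

\bibitem{Sob} A. V. Sobolev, Functions of self-adjoint operators in ideals of compact operators, \emph{J. London Math. Soc.} \textbf{95} (2017), 157.

\bibitem{McC} C. A. McCarthy, $c_p$, \emph{Israel J. Math.} \textbf{5} (1967), 249.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\end{thebibliography}

\end{document}
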